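\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}{Problem}
\newtheorem*{question*}{Question}
\newtheorem*{notation*}{Notations}

\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}
\def\Ocal{\mathcal{O}}\def\Acal{\mathcal{A}}\def\Tcal{\mathcal{T}}
\def\gfr{\mathfrak{g}}\def\hfr{\mathfrak{h}}\def\kfr{\mathfrak{k}}
\def\lfr{\mathfrak{l}}\def\mfr{\mathfrak{m}}\def\sfr{\mathfrak{s}}\def\zfr{\mathfrak{z}}
\def\Spec{\operatorname{Spec}}\def\ord{\operatorname{ord}}
\def\Sm{\operatorname{Sm}}\def\GL{\operatorname{GL}}\def\SL{\operatorname{SL}}

\title{Quadric cones and homogeneity of singular Fano contact varieties}
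\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a singular Fano contact variety whose transverse singularities are nilpotent orbit closures. Assume that along some closed symplectic leaf, the bundle of isotropy Lie algebras is trivial on a twistor conic. We prove that a finite quasi-\'etale cover of $Z$ is a finite cover of a projectivized nilpotent orbit closure. This extends the recent classification of Fano contact manifolds to a class of singular varieties containing all square-zero orbit closures. No symmetry of $Z$ is assumed, and neither the dimension nor the number of strata is restricted. The main step is to show that $Z$ is swept out by quadric cones over the twistor conics of the leaf.
\end{abstract}

\emph{Keywords}: nilpotent orbit, contact structure, line, symplectic singularity.

\emph{2020 Mathematics Subject Classification}: 14J45, 14J42, 17B08, 53D10.

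\tableofcontents

\section{Introduction}

\begin{notation*}
Varieties are irreducible and defined over $\CC$, and local statements refer to the analytic topology. The smooth locus of $X$ is $\Sm(X)$, and $\PP(V)$ is the space of lines in $V$. A finite surjective morphism is \emph{quasi-\'etale} if it is \'etale in codimension one.
\end{notation*}

Every Fano contact manifold is the adjoint variety of a simple Lie algebra. This statement, which implies the LeBrun--Salamon conjecture, was proved in 2026 by studying contact lines and conics \cite{OAI,HLW}; see \cite{Fu} for an account.

Allowing singularities brings in many more examples. By a \emph{Fano contact variety} we mean a normal polarized variety $(Z,L)$ whose affine cone has symplectic singularities, with a symplectic form of weight one (cf.\ \cite{Sm} and Definition~\ref{defn:fano}). The normalization of any nilpotent orbit closure in a projectivized semisimple Lie algebra is one of them. Kwon \cite{Kw} showed that lines on these orbit closures keep the integrality properties known in the smooth case, although their families need not be Legendrian.

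In this paper we go in the opposite direction. We start from an abstract singular Fano contact variety, and use its lines and conics to construct a Lie algebra and a nilpotent orbit.

\subsection{Motivation}

Call $Z'$ a \emph{nilpotent orbit cover} if it has a finite surjective morphism onto a projectivized nilpotent orbit closure, under which $\Ocal(1)$ and the Kostant--Kirillov--Souriau contact form pull back to those of $Z'$. The singular form of the LeBrun--Salamon problem is the following.

\begin{question*}
Does every Fano contact variety have a quasi-\'etale cover which is a nilpotent orbit cover?
\end{question*}

Threefolds were treated in \cite{Sm}. In arbitrary dimension, the characterizations of nilpotent orbits in \cite{BK,Be,Na} start from a supply of sections of $L$. The difficulty is to produce such sections. In the smooth case they come from the family of all conics through two points, and one has to control the conics which break into two lines. On a singular variety the two lines may meet at a singular point, and the vector fields constructed in \cite{OAI,HLW} can then acquire poles.

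We therefore use different conics, which meet the singular locus twice. A Fano contact variety is stratified by finitely many \emph{leaves}, and by the smooth classification each closed leaf is an adjoint variety. Our conics are deformations of the twistor conics of a closed leaf.

\subsection{Main results}

We say that $Z$ has \emph{linear singularities} if the transverse slice to each leaf is a normal nilpotent orbit closure (Definition~\ref{defn:linear}). Then a closed leaf $W$, with ideal sheaf $I$, carries a bundle of semisimple Lie algebras $I/I^2\otimes L$. We say that $W$ is \emph{balanced} if this bundle is trivial on some twistor conic of $W$.

\begin{theorem}[Corollary of Lemma~\ref{lemma:bounded} and Theorem~\ref{thm:homogeneous}]\label{main thm}
Let $Z$ be a Fano contact variety with linear singularities and a balanced closed leaf. Then there is a quasi-\'etale morphism $Z'\to Z$, compatible with the contact structures, such that $Z'$ is a nilpotent orbit cover. In particular, if $\Sm(Z)$ is simply connected, then $Z$ is a nilpotent orbit cover.
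\end{theorem}

For smooth $Z$ both hypotheses are vacuous, and the statement is the theorem of \cite{OAI,HLW}, which we use. The hypotheses hold for all the square-zero orbit closures studied in \cite{Kw}, including those attached to the stratified Mukai flops of types $A$ and $D$ (Example~\ref{ex:square zero}). Thus $Z$ may have arbitrarily many strata, and it need not be an orbifold or have a crepant resolution.

The geometric content of the proof is a structure theorem for lines.

\begin{theorem}[Theorem~\ref{thm:cones}]\label{main thm:cones}
Let $Z$ be singular with linear singularities, and let $W$ be a balanced closed leaf. Then a general point of $Z$ lies on the image of a quadric cone $Q\subset\PP^3$ under a morphism which pulls $L$ back to $\Ocal_Q(1)$, sends a plane section onto a twistor conic of $W$, and sends the vertex to a singular point of $Z$.
\end{theorem}

A conic has a numerical invariant, its \emph{period}, which measures its transversality to the contact distribution. The square of the period is essentially the two-point section of \cite{OAI,HLW}. We show that under our hypotheses the period is constant on any family of conics through two fixed points. This determines the contact form on the family of conics meeting $W$ twice, and the resulting formula forces these conics to be plane sections of quadric cones. Sections of $L$ are then obtained by linear interpolation along the rulings.

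\subsection{Further questions}

Theorem~\ref{main thm} does not settle the Question in full, since it has two hypotheses.

\begin{prob}
Is every closed leaf with a linear slice balanced?
\end{prob}

We expect so. The condition says that the singularity is constant along a twistor conic, as it should be on a twistor space, and symplectic singularities are hyperk\"ahler cones by \cite{Od}. We have not proved it, and it remains an assumption here.

\begin{prob}
What replaces the quadric cones when the singularities are not linear?
\end{prob}

Linearity is a real restriction. For example, it fails for the nilpotent cone of $\mathfrak{sl}_3$.

\subsection{Organization}

Section~\ref{section:prelim} contains the definitions and the results that we quote. The quadric cones are constructed in Section~\ref{section:cones}. In Section~\ref{section:symmetries} we use their rulings to lift the symmetries of $W$. The proof of Theorem~\ref{main thm} is completed in Section~\ref{section:homogeneity}.

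\section{Preliminaries}\label{section:prelim}

\subsection{Closed leaves and twistor conics}\label{ssection:leaves}

\begin{definition}\label{defn:fano}
Let $Z$ be a normal projective variety with an ample line bundle $L$. Put $R=\bigoplus_{k\ge0}H^0(Z,L^k)$, $X=\Spec R$ and $X^\times=X\setminus\{0\}$. We call $Z$ a \emph{Fano contact variety} if $\Sm(X)$ is equipped with a symplectic form $\omega$ of weight one which extends regularly to a resolution of $X$. We write $\theta$ for the contraction of $\omega$ with the Euler field, so that $d\theta=\omega$.
\end{definition}

Since $L$ is a line bundle, $\CC^\times$ acts freely on $X^\times$. We use the following two results.

\begin{theorem}[\cite{Ka}]\label{thm:Kaledin}
A variety with symplectic singularities is a finite union of smooth locally closed symplectic leaves. The normalization of the closure of each leaf has symplectic singularities.
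\end{theorem}

\begin{theorem}[\cite{OAI,HLW,Fu}]\label{thm:LS}
A Fano contact manifold is isomorphic, as a contact manifold, to the adjoint variety of a simple Lie algebra.
\end{theorem}

The \emph{leaves} of $Z$ are the images of the symplectic leaves of $X^\times$. Let $W$ be a closed leaf and $O\subset X^\times$ its preimage, of dimension $2p$. By Theorem~\ref{thm:LS} (or trivially, if $W=\PP^1$), $O$ is the minimal nilpotent orbit of the simple Lie algebra $\hfr=H^0(W,L)$. We identify $\hfr$ with $\hfr^\vee$ by the Killing form $\kappa$. The primitive of the symplectic form on $O$ is given by $\theta_O([a,x])=\kappa(a,x)$.

We recall the standard facts on conics in $W$ (see \cite[\S2]{Fu}). Let $\sfr\simeq\mathfrak{sl}_2$ be a subalgebra of $\hfr$ meeting $O$, and put $\widehat C=O\cap\sfr$. The curve $C=\PP(\widehat C)$ is called a \emph{twistor conic}, and we write $\sfr=\sfr_C$. If $\hfr_0$ is the centralizer of $\sfr$, then
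\begin{equation}\label{eqn:decomposition}
\hfr=\sfr\oplus\hfr_0\oplus\mfr,\qquad \mfr\simeq\CC^2\otimes D,
\end{equation}
where $D$ is a faithful $\hfr_0$-module of dimension $2p-2$. The twistor conics form a single orbit of the adjoint group, with tangent space $\mfr$. Those through a given point form an irreducible family which sweeps out a dense subset of $W$. The normal bundle of $C$ is $\Ocal(1)^{\oplus(2p-2)}$.

A \emph{parametrization} of $C$ is a quadratic map $g:\CC^2\setminus0\to\widehat C$ inducing an isomorphism $\PP^1\simeq C$. Its deformations as a homogeneous map to $O$ are governed by $\Ocal(1)^{\oplus2p}$. Hence they are again parametrizations of twistor conics, and $g\mapsto(g(1,0),g(0,1))\in O\times O$ is \'etale.

\subsection{Linear singularities}

\begin{definition}\label{defn:linear}
A point $x\in X^\times$ has a \emph{linear slice} if $(X,x)$ is symplectically isomorphic to $(\CC^{2d}\times S,0)$, where $S$ is a normal nilpotent orbit closure spanning the dual of a semisimple Lie algebra $\kfr$. We allow $\kfr=0$. If this holds at every point of $X^\times$, we say that $Z$ has \emph{linear singularities}.
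\end{definition}

We denote by $S^\circ$ the open orbit of $S$, and by $\theta_S$ the contraction of its symplectic form with the Euler field. We say that $\theta$ is \emph{bounded} if near every point of $X^\times$ we have $|\theta(V)|\le c\|V\|$ for tangent vectors $V$ of $\Sm(X)$, where the norm comes from a local embedding in an affine space.

\begin{lemma}\label{lemma:bounded}
\begin{enumerate}
\item If $Z$ has linear singularities, then $\theta$ is bounded.
\item If $\theta$ is bounded, then the same holds on the normalization of every leaf closure.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The smooth locus of the germ $(\CC^{2d}\times S,0)$ has finite fundamental group. So two primitives of $\omega$ differ by the differential of a function, which is holomorphic on the whole germ by normality. It is therefore enough to bound $\theta_S$. The points of $S\setminus\{0\}$ have linear slices of smaller dimension. By induction, $|\theta_S(V)|\le c\|V\|$ along the unit sphere of $\kfr^\vee$. Both sides have weight one under scaling, so the inequality holds on all of $S$.

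(2) If $\xi$ is the Hamiltonian field of a function $\varphi$, then $\theta(\xi)$ is, up to sign, the Euler derivative of $\varphi$. It is thus continuous, and the inequality $|\theta(\xi)|\le c\|\xi\|$ extends to the singular points. Every tangent vector of a leaf is a value of such a field.
\end{proof}

Let $W\ne Z$ be a closed leaf with ideal sheaf $I$ and linear slice $S\subset\kfr^\vee$, and put $\dim S=2r$. The Poisson bracket makes $L$ a sheaf of Lie algebras, and we obtain an exact sequence of sheaves of Lie algebras
\[
0\to\kfr_W\to\Acal\to L|_W\to0,\qquad \kfr_W=I/I^2\otimes L,\quad \Acal=L/I^2L.
\]
Here $\kfr_W$ is a bundle with fiber $\kfr$. Since $W$ is simply connected, it is associated to a principal bundle $P$ under the adjoint group of $\kfr$. The normal cone of $O$ in $X$ is the pullback of the associated $S$-bundle in $\kfr_W^\vee$.

The sheaf $L|_W$ is that of contact vector fields on $W$, and all derivations of $\kfr$ are inner. Hence $\Acal$, acting on $\kfr_W$, is the sheaf of infinitesimal automorphisms of $P$ which cover contact vector fields.

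\begin{definition}
A twistor conic $C\subset W$ is \emph{balanced} if $\kfr_W|_C$ is a trivial vector bundle. In this case we identify $\kfr_C=H^0(C,\kfr_W)$ with each fiber over $C$, and write $S_C\subset\kfr_C^\vee$ for the corresponding copy of $S$. The leaf $W$ is \emph{balanced} if it contains a balanced twistor conic.
\end{definition}

The balanced conics form an open subset of the space of twistor conics.

\begin{example}\label{ex:square zero}
Let $X$ be the closure of an orbit of square-zero matrices in $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$. By \cite{KP1,KP2}, $X$ is normal, and its slice at $e\in X$ is a square-zero orbit closure in the centralizer of an $\mathfrak{sl}_2$-triple through $e$. So $Z$ has linear singularities. Its closed leaf is the adjoint variety. The fiber of $\kfr_W$ along $C$ is a quotient of $\hfr_0$, on which $\sfr_C$ acts trivially, so $W$ is balanced.
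\end{example}

For the rest of the paper we work under the following assumption. By Lemma~\ref{lemma:bounded}, it holds for every singular $Z$ as in Theorem~\ref{main thm}.

\begin{assumption}\label{assumption}
$Z$ is a Fano contact variety, $\theta$ is bounded, and $W\neq Z$ is a balanced closed leaf with a linear slice $S$.
\end{assumption}

We denote by $\widetilde X$ the blow-up of $X^\times$ along $O$, and by $E$ the exceptional divisor. It is a $\PP(S)$-bundle over $O$. Both $\widetilde X$ and $E$ are smooth along the open $\PP(S^\circ)$-bundle $E^\circ\subset E$.

\section{Quadric cones}\label{section:cones}

\subsection{Periods of conics}

By a \emph{conic} in $X$ we mean a morphism $f:\CC^2\setminus0\to X^\times$ which is homogeneous of degree two. If $f$ meets $\Sm(X)$, then $f^*\theta$ is regular, has degree two and annihilates the Euler field. So
\[
f^*\theta=\rho(f)\,(a_0\,da_1-a_1\,da_0)
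\]
for a number $\rho(f)$, the \emph{period} of $f$. The period of a conic in $O$ is defined in the same way, using $\theta_O$. We call $f(1,0)$ and $f(0,1)$ the \emph{endpoints} of $f$.

\begin{lemma}\label{lemma:period}
The period is constant on any irreducible algebraic family of conics which meet $\Sm(X)$ and have fixed endpoints.
\end{lemma}
\begin{proof}
It suffices to show that $\rho(f_t)$ stays bounded as $t\to0$, for a family $f_t$ over a punctured disk which is meromorphic at $0$. Choose homogeneous generators $\varphi_i$ of $R$, of degrees $d_i$, and write $\varphi_i(f_t(1,\zeta))=\sum_{j=0}^{2d_i}c_{ij}(t)\zeta^j$. Put
\[
\nu(u)=\min_{i,j}\frac{\ord_t c_{ij}+ju}{d_i}\qquad(u\in\mathbb R).
\]
This function is concave and piecewise linear. Since the endpoints are fixed and nonzero, $\nu(u)=0$ for $u\gg0$ and $\nu(u)=2u$ for $u\ll0$.

Suppose that $\nu$ has slope $\lambda$ near a rational number $u$. Then every pair $(i,j)$ attaining the minimum has $j=\lambda d_i$. After a base change, $t^{-\nu(u)}f_t(1,t^u)$ converges to a point $w\in X^\times$, and $\varphi_i(w)\ne0$ exactly when $i$ occurs in such a pair. As $\CC^\times$ acts freely at $w$, these $d_i$ have no common divisor. Hence $\lambda$ is an integer.

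It follows that $\nu(u)=\min(0,\,2u,\,u-b)$ for a rational number $b\ge0$. Evaluating at $u=\pm b$ gives
\[
\ord_t(t^{bd_i}c_{ij})\ge b\,|j-d_i|.
\]
Put $h_t(\zeta)=t^b\zeta^{-1}f_t(1,\zeta)$. On a sufficiently small fixed circle around $\zeta=0$, the maps $h_t$ stay in a compact subset of $X^\times$, and $\|\partial_\zeta h_t\|=O(|t|^b)$. On the other hand, $\theta(\partial_\zeta h_t)=t^b\rho(f_t)/\zeta$. Since $\theta$ is bounded, so is $\rho(f_t)$.
\end{proof}

\subsection{The model family}

Consider the smooth variety
\[
\Tcal=\{(C,x,\ell,\sigma): C\text{ balanced},\ x\in\widehat C,\ \ell\in\PP(S_C^\circ),\ \sigma\in\ell\},
\]
and its divisor $\Tcal_0=\{\sigma=0\}$. We have $\dim\Tcal=\dim X+2p-2$. We usually omit $\ell$ from the notation. The natural map $\Tcal_0\to E^\circ$ is a submersion with irreducible fibers, and $\Tcal$ is the pullback of the normal line bundle of $E^\circ$.

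We define a $1$-form $\gamma$ on the space of pairs $(C,\sigma)$ with $\sigma\in S_C^\circ$, following the construction of the connection in the Ward correspondence \cite{Wa}. View $\sigma$ as a curve in the $S^\circ$-bundle over $W$. Its normal bundle $N$ is an extension
\[
0\to T_\sigma S_C\otimes\Ocal\to N\to\Ocal(1)^{\oplus(2p-2)}\to0,
\]
which has a unique splitting. A tangent vector $V$ at $(C,\sigma)$ is a section of $N$, and so has a component $V'\in T_\sigma S_C$. Set $\gamma(V)=\theta_S(V')$. By construction,
\begin{equation}\label{eqn:gamma}
\gamma(V)=\theta_S(\delta\sigma(c))\quad\text{if $V$ keeps a point $c\in C$ fixed,}
\end{equation}
where $\delta\sigma(c)$ is the variation of $\sigma$ in the fiber over $c$. The form $\gamma$ has weight one in $\sigma$ and annihilates the field which scales $\sigma$. Therefore
\[
\theta_\Tcal=x^*\theta_O+\gamma
\]
is a regular $1$-form on $\Tcal$.

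\begin{theorem}\label{thm:cones}
Under Assumption~\ref{assumption}, there is a dominant morphism $\Phi:\Tcal\to X^\times$, homogeneous of degree one in $(x,\sigma)$, with the following properties.
\begin{enumerate}
\item $\Phi^*\theta=\theta_\Tcal$.
\item Near $\Tcal_0$, the map $\Phi$ lifts to a submersion to $\widetilde X$. This lift induces the natural map on $\Tcal_0$ and on its normal bundle.
\item For each $(C,\ell)$, the map $\Phi$ extends to a morphism $(\widehat C\cup\{0\})\times\ell\to X$ which sends only the origin to $0$.
\item For $\sigma\neq0$, the vertex $v(C,\sigma)=\Phi(C,0,\sigma)$ is a singular point of $X$.
\end{enumerate}
\end{theorem}

The projectivization of $(\widehat C\cup\{0\})\times\ell$ is a quadric cone, so Theorem~\ref{main thm:cones} follows.

\subsection{Construction of the cones}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
\emph{Step 1: conics meeting $W$ twice.}
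A parametrization $g$ of a balanced conic $C$ and a point $\ell\in\PP(S_C^\circ)$ define a homogeneous map $(g,\ell):\CC^2\setminus0\to E^\circ$. Let $M_0$ be the space of these maps. The deformations of $(g,\ell)$ in $\widetilde X$ are governed by a bundle on $\PP^1$ with graded pieces
\[
\Ocal^{\oplus(2r-1)},\qquad\Ocal(1)^{\oplus2p},\qquad\Ocal(2).
\]
The last one is the normal bundle of $E$, whose sections are $q(a)\sigma$ with $q$ a quadratic form and $\sigma\in\ell$.

Let $M$ be the space of deformations whose two endpoints lie in $E$. This condition replaces $\Ocal(2)$ by $\Ocal$. So $M$ is smooth of dimension $4p+2r$ along $M_0$, and it contains $M_0$ as a divisor. We work in a small neighborhood of a point of $M_0$ in $M$. The evaluation map $F(f,a)=f(a)$ is a submersion to $\widetilde X$ where $a_0a_1\neq0$.

For $f\in M$, let $x_0,x_1\in O$ be the images of its endpoints. Let $g$ be the nearby parametrized twistor conic with endpoints $x_0,x_1$, let $C$ be its image, and put $\Gamma(f,a)=g(a)$. Let $\sigma_0,\sigma_1\in S_C$ be the normal derivatives of $f(1,\zeta)$ and $f(\zeta,1)$ at $\zeta=0$. The first order deformation normal to $M_0$ is $a_0a_1\sigma$. Hence, for $i=0,1$, the data $(g,[\sigma_i],\sigma_i)$ are local coordinates on $M$, and
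\begin{equation}\label{eqn:first order}
\sigma_1=\sigma_0+O(\|\sigma_0\|^2).
\end{equation}

\emph{Step 2: the contact form on the family.}
By Lemma~\ref{lemma:period}, $\rho(f)$ does not depend on $\sigma_0$. Letting $\sigma_0\to0$, we find $\rho(f)=\rho(g)$. By homogeneity,
\[
F^*\theta=\rho\,(a_0\,da_1-a_1\,da_0)+a_0^2\alpha_0+a_0a_1\alpha_1+a_1^2\alpha_2
\]
for $1$-forms $\alpha_i$ on $M$, with $\alpha_0=x_0^*\theta_O$ and $\alpha_2=x_1^*\theta_O$. The form $\Gamma^*\theta_O$ has an expansion with the same $\rho$, $\alpha_0$ and $\alpha_2$. Thus
\[
F^*\theta=\Gamma^*\theta_O+a_0a_1\beta
\]
for a $1$-form $\beta$ on $M$.

Let $V$ be tangent to $M\setminus M_0$ with $dx_0(V)=0$. Put $a=(1,\zeta)$, take the exterior derivative of the last formula, and evaluate on $(\partial_\zeta,V)$ at $\zeta=0$. The right side gives $\beta(V)$. To compute the left side, use a product chart $\CC^{2p}\times S$ at $x_0$. The first factor contributes nothing, because $dx_0(V)=0$. The $S$-component of $F$ is $\zeta\tilde\sigma$ with $\tilde\sigma|_{\zeta=0}=\sigma_0$, and it pulls $\theta_S$ back to $\zeta\,\tilde\sigma^*\theta_S$. We obtain the case $i=0$ of
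\begin{equation}\label{eqn:beta}
\beta(V)=\theta_S(d\sigma_i(V))\quad\text{if }dx_i(V)=0,
\end{equation}
where $\sigma_i$ is viewed in the fiber over $x_i$. The case $i=1$ is symmetric.

Fix both $x_0$ and $x_1$. By (\ref{eqn:beta}), the map $\sigma_0\mapsto\sigma_1$ preserves $\theta_S$. It therefore preserves the Euler field, so it commutes with scaling by $0<t\le1$. By (\ref{eqn:first order}) it is the identity. Write $\sigma=\sigma_0=\sigma_1$.

By (\ref{eqn:gamma}) and (\ref{eqn:beta}), the forms $\beta$ and $\gamma$ agree on $\ker dx_0$ and on $\ker dx_1$. These two subspaces span the tangent space of $M$, so $\beta=\gamma$. In other words,
\begin{equation}\label{eqn:key}
F^*\theta=\Pi^*\theta_\Tcal,\qquad\text{where }\ \Pi(f,a)=(C,\ g(a),\ a_0a_1\sigma)\in\Tcal.
\end{equation}
Where $a_0a_1\sigma\neq0$, the map $\Pi$ is a submersion, and $F$ is a submersion to the symplectic manifold $\Sm(X)$. So (\ref{eqn:key}) gives
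\[
\ker d\Pi\subset\ker F^*\omega=\ker dF.
\]
That is, $F$ factors locally through $\Pi$.

\emph{Step 3: polynomiality.}
Fix $g$, $\sigma$ and $\varphi\in H^0(Z,L^k)$. Let $A\in\GL_2$ be near the identity, and let $\tau$ be near a small $\tau_0\neq0$. If $f\in M$ has coordinates $(g\circ A^{-1},\tau\sigma)$, then
\[
\Pi(f,Aa)=(C,\ g(a),\ q(a)\sigma),\qquad q(a)=\tau\,(Aa)_0(Aa)_1.
\]
Here $q$ runs over an open set of quadratic forms. Put $a=(1,\zeta)$ with $\zeta$ near $1$. By Step~2 there is a local holomorphic function $u(\zeta,t)$ such that
\[
\varphi(f(Aa))=u(\zeta,q(\zeta)).
\]
The left side is a polynomial in $\zeta$ of degree at most $2k$. Differentiating $j$ times with respect to $q$, in the direction of a quadratic polynomial $b$, we see that $b(\zeta)^j\,(\partial_t^ju)(\zeta,q(\zeta))$ is also a polynomial of degree at most $2k$. Taking $b=1$ and $b=\zeta^2$ shows that $(\partial_t^ju)(\zeta,q(\zeta))$ is a polynomial of degree at most $2k-2j$. In particular it vanishes for $j>k$.

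Taylor expansion at $t=q(\zeta)$ now gives $u=\sum_{j\le k}\varphi_j(\zeta)t^j$ with $\deg\varphi_j\le2k-2j$. By analytic continuation in $\tau$, the conic $f$ with coordinates $(g,\tau\sigma)$ satisfies
\[
\varphi(f(a))=\sum_{j=0}^k\varphi_j(a)\,(\tau a_0a_1)^j
\]
for all small $\tau$, where $\varphi_j$ is now a binary form of degree $2k-2j$.

The $\varphi_j$ are thus Taylor coefficients of $\varphi\circ F$ along $M_0$, in coordinates which are algebraic and \'etale there. So they depend regularly on $(g,\sigma)$, for all balanced $g$ and all $\sigma\in S_C^\circ$, and they are homogeneous of degree $j$ in $\sigma$. Since $u$ did not depend on $A$, the value $\varphi_j(a)$ depends only on $(C,g(a),\sigma)$. The ring homomorphism $\varphi\mapsto\sum_j\varphi_j$ defines a morphism $\Phi:\Tcal\to X$ with $F=\Phi\circ\Pi$.

\emph{Step 4: the four properties.}
Property (1) follows from (\ref{eqn:key}). We have $\varphi_0=\varphi(x)$, and if $\varphi$ vanishes on $O$, then $\varphi_1$ is the normal derivative of $\varphi$ at $x$ in the direction $\sigma$. This proves (2) and the dominance of $\Phi$.

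The $\varphi_j$ are polynomials on $(\widehat C\cup\{0\})\times\ell$, so $\Phi$ extends to it. The restriction to a plane $\CC x\times\ell$ defines a morphism $\psi:\PP^1\to Z$ and a nonzero map $\psi^*L\to\Ocal(1)$, which vanishes at the directions sent to $0$. By (2), $\psi$ is not constant. So $\deg\psi^*L=1$ and there are no such directions. This proves (3).

Finally, $a\mapsto\Phi(C,g(a),\sigma)$ is an even map $\CC^2\to X$ sending $0$ to $v(C,\sigma)$, so its differential at $0$ vanishes. If $v(C,\sigma)$ were a smooth point, the pullback of $\omega$ would vanish at $0$. But by (1) this pullback is $2\rho(g)\,da_0\wedge da_1\neq0$. This proves (4).
\end{proof}

\section{Lifting the symmetries of a closed leaf}\label{section:symmetries}

\subsection{Interpolation along lines}\label{ssection:interpolation}

The rulings of the cones are rational curves of $L$-degree one, and such curves cannot break. Hence there is a $\PP^1$-bundle $U\to B$ over a normal projective variety, birational to $\Tcal/\CC^\times$, on which $\Phi$ induces a surjective morphism $e:U\to Z$, with $e^*L$ of degree one on every fiber. After blowing up $B$, we have two sections: $\Sigma$, given by $[x]\in W$, and $\Sigma'$, given by the vertex.

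Since $U$ is projective, the section ring of $e^*L$ is finite over $R$. So a section of $e^*L$, viewed as a function on $\Tcal$, is integral over $R$. In particular it is locally constant on the general fibers of $\Phi$.

Put $\gfr=H^0(W,\Acal)$. This is the Lie algebra of the connected group $G$ of automorphisms of $P$ which cover contact automorphisms of $W$. We do not know that $G$ acts on $Z$. However, $\Tcal$ and $\theta_\Tcal$ are built from $P$, so $G$ acts on $\Tcal$ preserving $\theta_\Tcal$. For $a\in\gfr$, let $\xi_a$ be the induced vector field, and let $\mu_a=\theta_\Tcal(\xi_a)$ be its Hamiltonian.

\begin{proposition}\label{prop:integral}
On each ruling, $\mu_a$ is the linear function which has the same $1$-jet at $x$ as $a$. Consequently $\mu_a$ is integral over $R$.
\end{proposition}
\begin{proof}
The two summands of $\theta_\Tcal$ have weights $(1,0)$ and $(0,1)$ in $(x,\sigma)$, so $\mu_a$ is linear on the rulings.

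By Theorem~\ref{thm:cones}, near $\Tcal_0$ and off $\Tcal_0$ we have $\ker d\Phi=\ker d\theta_\Tcal$. This foliation is $G$-invariant. So $\xi_a$ descends locally to a vector field on $\widetilde X$, tangent to $E$, and $\mu_a$ descends to its Hamiltonian $u$. By Theorem~\ref{thm:cones}(2), this field acts on the normal bundle of $E$ as $a$ does.

Let $a'$ be a local section of $L$ representing $a$. Then $u-a'$ vanishes on $E$, and its Hamiltonian field acts trivially on the normal bundle of $E$. This action is the Hamiltonian field, along the fibers $S^\circ$, of the linear term of $u-a'$. The linear term is thus constant along $S^\circ$, and being homogeneous of degree one it is zero. This proves the first assertion.

As $e(\Sigma)\subset W$, the element $a\in H^0(L/I^2L)$ pulls back to a section of $e^*L$ on the divisor $2\Sigma$. This divisor has degree two on the fibers of $U\to B$, so the section extends uniquely to $U$. The extension is $\mu_a$.
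\end{proof}

\subsection{Existence of lifts}

An element of $\gfr$ which lies over $\sfr_C\subset\hfr$ preserves $C$, and therefore acts on $\kfr_C$.

\begin{proposition}\label{prop:lift}
The map $\gfr\to\hfr$ is surjective. For a balanced conic $C$, every element of $\sfr_C$ has a lift which acts trivially on $\kfr_C$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to an isolated slice.}
Let $\kfr=\bigoplus\kfr_i$ be the decomposition into simple ideals. Then $P$ is the fiber product of the corresponding bundles $P_i$, and $\Acal$ is the fiber product over $L|_W$ of their sheaves $\Acal_i$ of infinitesimal automorphisms. So it suffices to treat each $P_i$.

The cone $S$ contains the minimal orbit closure $S_i\subset\kfr_i^\vee$, which is normal. Near a point of $O$, the product $\CC^{2p}\times S_i$ is a branch of a leaf closure. By Theorem~\ref{thm:Kaledin}, the normalization of this leaf closure is the cone over a Fano contact variety. It contains a copy of $W$ as a closed leaf, with slice $S_i$ and bundle $P_i$. By Lemma~\ref{lemma:bounded}(2), it satisfies Assumption~\ref{assumption}.

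We may therefore assume that $S$ has an isolated singularity. Then $W$ is a connected component of the singular locus of $Z$.

\emph{Step 2: two-point interpolation.}
By Theorem~\ref{thm:cones}(4), the irreducible set $e(\Sigma')$ is either disjoint from $W$ or contained in $W$. Let $a\in\hfr=H^0(W,L)$.
\begin{itemize}
\item In the first case, $\Sigma$ and $\Sigma'$ are disjoint. Take the section of $e^*L$ on $\Sigma+\Sigma'$ which is $a$ on $\Sigma$ and zero on $\Sigma'$.
\item In the second case, the reduced divisor $\Sigma+\Sigma'$ maps to $W$. Take the pullback of $a$ to it.
\end{itemize}
In both cases the section extends uniquely to $U$. As a function on $\Tcal$, the extension is
\[
\lambda_a=\kappa(a,\ x+\varepsilon v),
\]
with $\varepsilon=0$ and $\varepsilon=1$ respectively. Hence $x+\varepsilon v\in\hfr$ is locally constant on the general fibers of $\Phi$. If $x$ itself has this property, we reset $\varepsilon=0$.

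We claim that if $\varepsilon=1$, then $\kappa(x,v)=0$ identically. Indeed, at a general point there is then a vector $V\in\ker d\Phi=\ker d\theta_\Tcal$ with $dx(V)=-dv(V)\neq0$. Contracting $d\theta_\Tcal$ with the field which scales $x$ alone gives $x^*\theta_O$, so $\theta_O(dx(V))=0$. Suppose that $\kappa(x,v)\ne0$. Then $x$ and $v$ are root vectors for opposite long roots, and
\[
dx(V)\in[\hfr,x]\cap[\hfr,v]=\CC[v,x].
\]
This is impossible, because $\theta_O([v,x])=\kappa(v,x)\neq0$.

Since $v$ does not depend on $x\in\widehat C$, and $\widehat C$ spans $\sfr_C$, we have in all cases
\begin{equation}\label{eqn:untwisted}
\lambda_a(C,x,\sigma)=\kappa(a,x)\qquad\text{for }a\in\sfr_C.
\end{equation}

\emph{Step 3: descent to $W$.}
Near each point of $\Tcal_0$, the function $\lambda_a$ descends to a germ of a function on $\widetilde X$. The fibers of $\Tcal_0\to E^\circ$ are connected, so this germ depends only on the image point in $E^\circ$. In a product chart, its constant term along $E$ is $\kappa(a,x)$. Its next term is homogeneous of degree one on $S^\circ$, hence linear, as $S$ is normal.

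These two terms define a section $\tilde a$ of $\Acal$ lifting $a$, over the open subset of $W$ swept out by the balanced conics. Every divisor of $W$ meets every twistor conic, so the complement of this subset has codimension at least two. By the Hartogs theorem, $\tilde a\in\gfr$.

The functions $\mu_{\tilde a}$ and $\lambda_a$ are linear on the rulings, and by Proposition~\ref{prop:integral} they have the same $1$-jet at $x$. So they are equal. For $a\in\sfr_C$, formula (\ref{eqn:untwisted}) now says that the Hamiltonian of $\tilde a$ on $S_C$ vanishes. Hence $\tilde a$ acts trivially on $\kfr_C$.
\end{proof}

\section{Homogeneity}\label{section:homogeneity}

It remains to show that $G$ is large enough. For this we need a lemma from Lie theory, in which $\kfr^\vee$ is identified with $\kfr$ by the Killing form.

\begin{lemma}\label{lemma:Lie}
Let $S\subset\kfr$ be a nilpotent orbit closure, $\lfr\subset\kfr$ the Lie algebra of a reductive subgroup, and $\zfr$ its centralizer. If the orthogonal projection of $S$ to $\lfr$ consists of nilpotent elements, then the connected group with Lie algebra $\lfr+\zfr$ has a dense orbit in $S$.
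\end{lemma}
\begin{proof}
The projection $S\to\lfr+\zfr$ is the moment map, and its rank at a point of $S^\circ$ is the dimension of the orbit of that point. So it is enough to show that it is finite, that is, $S\cap(\lfr+\zfr)^\perp=\{0\}$.

If not, this closed $\lfr$-invariant cone contains a highest weight vector $\sigma$ for $\lfr$. Its weight $\lambda$ is nonzero, since otherwise $\sigma\in\zfr\cap\zfr^\perp=0$. Complete $\sigma$ to an $\mathfrak{sl}_2$-triple $(\sigma,h,f)$, with $h$ of weight $0$ and $f$ of weight $-\lambda$. For $u$ in the Cartan subalgebra of $\lfr$ we have $\kappa(u,h)=\lambda(u)\kappa(\sigma,f)$. So the projection $h_\lfr$ of $h$ is a nonzero element of this Cartan subalgebra.

But $\sigma-th-t^2f$ lies in $S$ for all $t$, and it projects to $-t(h_\lfr+tf_\lfr)$. Letting $t\to0$, we see that $h_\lfr$ is nilpotent, a contradiction.
\end{proof}

\begin{proposition}\label{prop:dense}
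The Lie algebra $\gfr$ is reductive, and $G$ has a dense orbit in $\Tcal$.
\end{proposition}
\begin{proof}
\emph{Step 1: the structure of $\gfr$.}
Let $\zfr=H^0(W,\kfr_W)$ be the kernel of $\gfr\to\hfr$. By Proposition~\ref{prop:lift}, $G$ is transitive on the twistor conics, so all of them are balanced. A section of $\kfr_W$ which vanishes at a point therefore vanishes on all twistor conics through it, and so is zero. Fix $C$ and write $\kfr=\kfr_C$, so that $\zfr\subset\kfr$.

The lifts of $\sfr_C$ which act trivially on $\kfr$ form a subalgebra $\tilde\sfr\simeq\sfr_C$ commuting with $\zfr$. The centralizer of $\zfr$ in $\gfr$ is an ideal containing $\tilde\sfr$. So it maps onto $\hfr$, with central kernel, and its derived algebra is a copy of $\hfr$ containing $\tilde\sfr$. We obtain a decomposition into commuting ideals
\[
\gfr=\hfr\oplus\zfr,
\]
in which $\sfr_C$ acts trivially on $\kfr$.

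The subalgebra $\hfr_0$ of (\ref{eqn:decomposition}) fixes $C$ pointwise. It acts on $\kfr$ through a homomorphism $\phi:\hfr_0\to\kfr$, whose image $\lfr$ is the Lie algebra of a reductive subgroup. We claim that $\zfr$ is the whole centralizer of $\lfr$ in $\kfr$.

To see this, consider the stabilizer in $\hfr$ of a point of $C$. It is spanned by $\hfr_0$, a semisimple element $h\in\sfr_C$, and the positive eigenspaces of $h$. On the fiber $\kfr$, the element $h$ acts trivially, and hence so do its positive eigenspaces. So an element of $\kfr$ commuting with $\lfr$ is fixed by the stabilizer, and it extends to an invariant section of $\kfr_W$. This proves the claim.

\emph{Step 2: the moment map of $\hfr$.}
The functional $a\mapsto\gamma(\xi_a)$ at $(C,\sigma)$ is invariant under $\sfr_C$, so it lies in $\hfr_0$. Its value on $a\in\hfr_0$ is $\langle\sigma,\phi(a)\rangle$. Thus the moment map of $\hfr$ at $(C,x,\sigma)$ is
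\[
x+n,\qquad n=\phi^*(\sigma)\in\hfr_0.
\]

The tangent space of $\Tcal$ at a general such point is $\mfr\oplus T_x\widehat C\oplus T_\sigma S$. The kernel of $d\theta_\Tcal$ is $\ker d\Phi$, so it has dimension $2p-2=\dim D$. It projects injectively to $\mfr$, because $d\theta_\Tcal$ is nondegenerate on $T_x\widehat C\oplus T_\sigma S$.

The derivative of the moment map vanishes on this kernel. It sends $T_x\widehat C\oplus T_\sigma S$ into $\sfr_C\oplus\hfr_0$, and it sends $m\in\mfr$ to $[m,x+n]\in\mfr$. Hence the operator $x\otimes1+1\otimes n$ on $\mfr=\CC^2\otimes D$ has a kernel of dimension at least $\dim D$. Since $x$ is a nonzero nilpotent operator on $\CC^2$, this kernel is isomorphic to that of $n^2$ on $D$. We conclude that $n^2=0$ on $D$.

As $D$ is faithful, $n$ is nilpotent. So the projection of $S$ to $\lfr$ consists of nilpotent elements. By Lemma~\ref{lemma:Lie}, the stabilizer of $(C,x)$ in $G$, whose Lie algebra contains $\hfr_0\oplus\zfr$, has a dense orbit in $S$. Finally, $G$ is transitive on the pairs $(C,x)$.
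\end{proof}

\begin{theorem}\label{thm:homogeneous}
Under Assumption~\ref{assumption}, there is a nilpotent orbit cover $Z'$ and a quasi-\'etale morphism $Z'\to Z$ compatible with the contact structures.
\end{theorem}
\begin{proof}
Let $G/G_t\subset\Tcal$ be the dense orbit and $\mu:\Tcal\to\gfr^\vee$ the moment map. Scaling $(x,\sigma)$ commutes with $G$, so it preserves the dense orbit, and $\mu$ is homogeneous of degree one. Hence the coadjoint orbit $O'=\mu(G/G_t)$ is a cone. Since $\gfr$ is reductive, $O'$ is a nilpotent orbit of $[\gfr,\gfr]$.

On $G/G_t$, the form $\theta_\Tcal$ is the pullback of the Kostant--Kirillov--Souriau primitive on $O'$. So $\ker d\mu=\ker d\theta_\Tcal$, which equals $\ker d\Phi$ on a dense open set. Therefore $\Phi$ is constant on the connected components of the fibers of $\mu|_{G/G_t}$. These components are parametrized by the finite cover
\[
\widetilde O=G/(G_t\cdot G_{\mu(t)}^\circ)
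\]
of $O'$. Thus $R\subset\CC[\widetilde O]$ as a graded subring.

Put $X'=\Spec\CC[\widetilde O]$. This is the normalization of $\overline{O'}$ in the function field of $\widetilde O$, and the complement of $\widetilde O$ in it has codimension at least two. The coordinates $\mu_a$ on $\overline{O'}$ are integral over $R$ by Proposition~\ref{prop:integral}, so $X'\to X$ is finite. This morphism pulls $\omega$ back to the symplectic form of $\widetilde O$, so it is \'etale at every point of $\widetilde O$ lying over $\Sm(X)$. Hence it is quasi-\'etale, and $Z'=(X'\setminus\{0\})/\CC^\times$ is the required cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
If $Z$ is smooth, apply Theorem~\ref{thm:LS}. Otherwise Assumption~\ref{assumption} holds by Lemma~\ref{lemma:bounded}(1), and Theorem~\ref{thm:homogeneous} applies. By purity of the branch locus, $Z'\to Z$ is \'etale over $\Sm(Z)$, which gives the last assertion.
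\end{proof}

\end{document}
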